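\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[MCMC estimation of spectra without mixing]{MCMC estimation of spectra of integral operators without mixing assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Rayleigh--Ritz estimates of the eigenvalues of an integral operator, computed from $n$ steps of a Metropolis chain, obey the min--max principle up to an error of order $n^{-1/2}$. The constants are absolute and the mixing time of the chain is arbitrary. Under a domination condition the trial functions may be selected from the data in an infinite-dimensional space. For Mercer kernels the bound is then two-sided and gives the rate $n^{-1/2}$ for every ergodic Metropolis chain. As an application, we show that a low-energy state of a local Hamiltonian with efficiently computable amplitudes is a proof of low ground energy which a classical randomized algorithm can check in polynomial time.
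\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a probability measure on a measurable space $(\calX,\calF)$ and let $\kappa\in L_2(\pi\otimes\pi)$ be symmetric. The formula
\begin{equation}\label{eq:K}
\bfK f(x)=\int_\calX \kappa(x,y)f(y)\pi(\mathrm{d}y)
\end{equation}
defines a self-adjoint Hilbert--Schmidt operator. Koltchinskii and Gin\'e \cite{KG} recovered its spectrum from the matrices $n^{-1}(\kappa(X_i,X_j))_{i,j}$, with the diagonal deleted, where the $X_i$ are i.i.d.\ with law $\pi$. As $\pi$ is often given only by an unnormalized density, Adamczak and Bednorz \cite{AB} considered samples produced by Markov Chain Monte Carlo (MCMC). They proved a law of large numbers for Harris ergodic chains and, for bounded Mercer kernels and geometrically ergodic chains, an exponential inequality at the scale $n^{-1/2}$. Duchemin, De Castro and Lacour \cite{DCL} later obtained an inequality for a class of indefinite kernels and uniformly ergodic chains. Chakraborty and Khare \cite{CK} extended the law of large numbers to certain kernels which cannot be evaluated exactly.

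The inequalities of \cite{AB,DCL} contain constants which measure how fast the chain mixes. This is the main obstacle to their use. Such constants are seldom known, and for a multimodal target they can be exponentially large in the dimension. The same difficulty arises in variational Monte Carlo \cite{McM,CT}, where the Rayleigh quotient of a trial function is estimated by the Metropolis algorithm. The exact quotient is an upper bound on the ground energy, but it is not clear that an estimate from a chain far from equilibrium bounds anything.

The purpose of this paper is to show that for eigenvalues the dependence on mixing can be removed. The reason is as follows. A chain which has not mixed samples from $w\pi$, where the density $w$ is unknown and may be far from $1$. However, $w$ must vary slowly along the transitions of the chain. If these transitions cover the support of the kernel, then multiplication by $\sqrt w$ almost commutes with the operator. Instead of the Rayleigh quotient of a trial function $\psi$, the run therefore evaluates that of $\sqrt w\psi$, and the min--max principle applies to both.

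We state the results in Section~\ref{sec:main} and collect standard facts in Section~\ref{sec:prelim}. Section~\ref{sec:tools} contains the two tools on which the proofs rest. The main theorems are proved in Sections~\ref{sec:proof1}--\ref{sec:proof3}, and Section~\ref{sec:opt} is devoted to optimality.

\section{Main results}\label{sec:main}

Let $\nu$ be a $\sigma$-finite measure on $(\calX,\calF)$ and let $Q$ be a transition function such that the measure $m(\mathrm{d}x,\mathrm{d}y)=\nu(\mathrm{d}x)Q(x,\mathrm{d}y)$ is symmetric. For a symmetric measurable $h\colon\calX^2\to[-1,1]$ put
\[
\bfH f(x)=\int_\calX h(x,y)f(y)Q(x,\mathrm{d}y).
\]
This is a self-adjoint contraction on the real space $L_2(\nu)$, not necessarily compact. For $k\le\dim L_2(\nu)$ we wish to estimate
\[
\lambda_k=\sup_{\dim V=k}\ \min_{f\in V,\ \|f\|=1}\langle f,\bfH f\rangle ,
\]
which is the $k$th largest eigenvalue whenever it lies above the essential spectrum. The bottom of the spectrum is treated by changing the sign of $h$.

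Let $p\ge0$ satisfy $0<Z:=\int p\dd\nu<\infty$ and set $\pi=Z^{-1}p\,\nu$. We run the Metropolis chain with proposal $Q$ and target $\pi$. Thus $Y_i$ is drawn from $Q(X_i,\cdot)$, and $X_{i+1}=Y_i$ with probability $\min(1,p(Y_i)/p(X_i))$, while $X_{i+1}=X_i$ otherwise. The initial law $\mu$ is assumed to satisfy $\mu\le D\pi$ for some $D<\infty$. We assume nothing else about the chain, not even irreducibility.

Two examples should be kept in mind.
\begin{itemize}
\item[(a)] Let $\nu$ be the Lebesgue measure on $\R^d$, let $0<p\le1$ and let $Q$ have a symmetric density $q\ge|\kappa|$. For $h(x,y)=\kappa(x,y)\sqrt{p(x)p(y)}/q(x,y)$, multiplication by $\sqrt{p/Z}$ is a unitary equivalence between $Z\bfK$ and $\bfH$. Up to scaling, this covers for instance a Gaussian kernel and a Gaussian random walk proposal, with an arbitrary bounded positive target density.
\item[(b)] Let $\nu$ be the counting measure. Every symmetric matrix with entries dominated in absolute value by those of $Q$ is of the form $\bfH$. After scaling, this includes the real local Hamiltonians of quantum spin systems.
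\end{itemize}

The trial functions are $\psi_a=\langle a,\Psi\rangle$, $a\in\calH$, where $\calH$ is a separable real Hilbert space and $\Psi\colon\calX\to\calH$ is measurable with $|\Psi|^2\le p$. Writing $a\odot b=(a\otimes b+b\otimes a)/2$, define operators on $\calH$ by
\begin{gather*}
G_n=\frac1n\sum_{i=0}^{n-1}\frac{\Psi(X_i)\odot\Psi(X_i)}{p(X_i)},\qquad
A_n=\frac1n\sum_{i=0}^{n-1}h(X_i,Y_i)\frac{2\,\Psi(X_i)\odot\Psi(Y_i)}{p(X_i)+p(Y_i)},\\
B_n=\frac1n\sum_{i=0}^{n-1}h(X_i,Y_i)\frac{\Psi(X_i)\odot\Psi(Y_i)}{p(X_i)}.
\end{gather*}
In equilibrium $\langle a,G_na\rangle$ has mean $\|\psi_a\|^2/Z$, and both $\langle a,A_na\rangle$ and $\langle a,B_na\rangle$ have mean $\langle\psi_a,\bfH\psi_a\rangle/Z$. The estimator $B_n$ is the usual one. The weights in $A_n$, which are those of Bennett \cite{Ben}, keep the summands bounded. For $A\in\{A_n,B_n\}$ and $\eps>0$ define the penalized Ritz value
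\[
\hat\lambda_k(A,\eps)=\sup\{s\in[-1,1]\colon A-sG_n\text{ has at least $k$ eigenvalues greater than }\eps\},
\]
where $\sup\emptyset=-1$. It can be computed from the Gram matrix of the vectors $\Psi(X_i),\Psi(Y_i)$, without knowing $Z$.

\begin{theorem}\label{thm:one}
Let $n,k\ge1$ and $\eps>0$.
\begin{itemize}
\item[(i)] If $\calH=\R^k$, then
\[
\p_\mu\bigl(\hat\lambda_k(A_n,\eps)>\lambda_k\bigr)\le D\exp\Bigl(1-\frac{n\eps^2}{18}\Bigr).
\]
\item[(ii)] For an arbitrary $\calH$,
\[
\p_\mu\bigl(\hat\lambda_k(A_n,\eps)>\lambda_k\bigr)\le D\exp\Bigl(1+\frac{308k}{\eps}-\frac{n\eps^2}{4608}\Bigr).
\]
\end{itemize}
\end{theorem}

For a single trial function $\psi$ and $p=\psi^2$ we have $G_n=1$, and part (i) reads
\begin{equation}\label{eq:vmc}
\p_\mu(A_n>\lambda_1+\eps)\le D\exp(1-n\eps^2/18).
\end{equation}
This holds for every nonzero $\psi\in L_2(\nu)$, whatever its signs, zeros and modes. In part (ii) the trial subspace is optimized on the same run which is used to evaluate it.

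Let us comment on the factor $D$. It affects the required length of the run only through $\log D$. For a chain on $\{0,1\}^d$ started at $x$ one can take $D=1/\pi(\{x\})$. If the values of $p$ are integers with polynomially many digits, then $\log D$ is polynomial in $d$, although the mixing time may be exponential or infinite.

The second result gives the rate $n^{-1/2}$ in infinite dimension, together with a bound in the opposite direction. It requires that
\begin{equation}\label{eq:dom}
|h(x,y)|\sqrt{p(x)p(y)}\le\min(p(x),p(y))\qquad\text{for all }x,y\in\calX .
\end{equation}
This always holds in example (a). After scaling $h$, it also holds whenever $p(y)/p(x)$ is bounded on the support of $h$.

\begin{theorem}\label{thm:two}
Assume \eqref{eq:dom}. Let $n,t\ge1$, $\eps_k=150\sqrt{(k+t)/n}$ and $\hat\lambda_k=\hat\lambda_k(B_n,\eps_k)$. There is an event of $\p_\mu$-probability at least $1-De^{-t}$ on which the following hold for all $k$.
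\begin{itemize}
\item[(i)] $\hat\lambda_k\le\lambda_k$.
\item[(ii)] Let $E$ be a fixed $k$-dimensional subspace of $\calH$ such that $\{\psi_a\colon a\in E\}$ is spanned by orthonormal eigenfunctions of $\bfH$ with eigenvalues $\lambda_1,\dots,\lambda_k$. Then almost surely on this event
\[
\hat\lambda_k\ge\lambda_k-\frac{300}{g_n(E)}\sqrt{\frac{k+t}{n}},\qquad\text{where } g_n(E)=\min_{a\in E,\ |a|=1}\langle a,G_na\rangle .
\]
\end{itemize}
\end{theorem}

The number $g_n(E)$ is bounded below as soon as the run has spent a fixed fraction of its time where the eigenfunctions can be told apart. The proportions of time spent in the different modes of $\pi$ need not be correct.

To compare with \cite[Theorem 2.2]{AB}, consider example (a) with a Mercer kernel $\kappa(x,y)=\langle F(x),F(y)\rangle$, $|F|\le1$, and take $\Psi=\sqrt p\,F$. Then $G_n$ has the same nonzero eigenvalues as the kernel matrix studied there. If $\bfK\phi=\lambda\phi$ with $\lambda>0$, then $\phi=\langle a,F\rangle$ for $a=\lambda^{-1}\int F\phi\dd\pi$, so part (ii) applies to every positive eigenvalue. If the stationary chain is ergodic, then $g_n(E)$ converges a.s.\ to a positive constant. We obtain the rate $n^{-1/2}$ at any fixed confidence level and, taking $t=2\log n$,
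\[
0\le\lambda_k-\hat\lambda_k=O\bigl(\sqrt{\log n/n}\,\bigr)\qquad\text{a.s.},
\]
for \emph{every} ergodic Metropolis chain of this type. The price, relative to \cite{AB}, is that the estimator uses the values of $p$, the proposal has to dominate the kernel, and the spectrum of $\bfK$ is found up to the factor $Z$.

We now turn to an application in which no mixing bound can be expected. Recall that MA is the class of promise problems whose positive instances have classical proofs which can be checked in randomized polynomial time, with error probability at most $1/3$. Fix $\ell$. An $\ell$-local Hamiltonian on $d$ qubits is a matrix $H=\sum_{j=1}^MH_j$ indexed by $\{0,1\}^d$, where each $H_j$ is Hermitian, has norm at most $1$, has entries with rational real and imaginary parts, and acts on $\ell$ qubits.

\begin{theorem}\label{thm:three}
The following promise problem is in MA. The input consists of an $\ell$-local Hamiltonian $H$, rationals $a<b$, and integers $d$ and $S\ge1/(b-a)$ written in unary. One has to distinguish between two cases.
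\begin{itemize}
\item[(Yes)] Some Boolean circuit of size at most $S$ computes, in binary, a nonzero function $\psi\colon\{0,1\}^d\to\mathbb{Z}+i\mathbb{Z}$ with $\langle\psi,H\psi\rangle\le a\|\psi\|^2$.
\item[(No)] All eigenvalues of $H$ are at least $b$.
\end{itemize}
\end{theorem}

Jiang \cite{Jia}, building on \cite{BCGL}, proved MA-completeness under the promise that the circuit computes the amplitudes of an \emph{exact} ground state; see also \cite{WL}. In Theorem~\ref{thm:three} any state of low energy will do, and no sampler for it is provided. This is the form relevant to variational ansatzes such as neural networks \cite{CT}, which are only ever approximate. The local Hamiltonian problem is complete for QMA, the quantum analogue of MA \cite{KSV}. Hence, unless $\mathrm{QMA}=\mathrm{MA}$, no polynomial-size ansatz with efficiently computable amplitudes can approximate all ground energies to every prescribed inverse polynomial accuracy.

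Several ideas in the proofs come from earlier work. The cost of an atypical occupation measure is the Dirichlet form of the square root of its density, by the theory of Donsker and Varadhan \cite{DV}. Finite-time scalar bounds of this kind, in continuous time, are in \cite{Wu,GLWY}, and Lemma~\ref{le:weights} is a discrete version adapted to conditioning. Densities with a small Dirichlet form were used to analyse slowly mixing chains in \cite{LMRRW}. Our comparison of $\psi$ with $\sqrt w\psi$ is modelled on the IMS localization formula \cite{CFKS}. Gaussian perturbation as a substitute for nets is due to Catoni \cite{Cat}, see also \cite{Oli}, and the forward--backward martingale decomposition to Lyons and Zheng \cite{LZ}. To our knowledge, the resulting eigenvalue bounds and Theorem~\ref{thm:three} are new.

\section{Notation and preliminary facts}\label{sec:prelim}

\subsection{Markov chains and martingales}
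Since $\p_\mu\le D\p_\pi$, it suffices to prove Theorems~\ref{thm:one} and~\ref{thm:two} for the stationary chain, with $D=1$. We write $\p=\p_\pi$. Replacing $(p,\Psi)$ by $(p/Z,\Psi/\sqrt Z)$ changes neither the chain, nor the estimators, nor \eqref{eq:dom}, so we assume that $Z=1$. We abbreviate $p(x)$ to $p_x$, and similarly for other functions, and we put $0/0=0$. The stationary chain is reversible, and for bounded $u$,
\begin{equation}\label{eq:dir}
\E\bigl(u(X_1)-u(X_0)\bigr)^2=\int\min(p_x,p_y)(u_x-u_y)^2\dd m .
\end{equation}

We will use Pinelis' inequality \cite[Theorem 3.5]{Pin}: if $d_1,\dots,d_n$ are martingale differences in a separable Hilbert space and $|d_i|\le2$, then
\begin{equation}\label{eq:pin}
\p\Bigl(\Bigl|\sum_{i=1}^nd_i\Bigr|\ge n\eta\Bigr)\le2\exp(-n\eta^2/8),\qquad\eta>0.
\end{equation}

\subsection{Linear algebra and Gaussian matrices}
Our convention is $(a\otimes b)c=\langle b,c\rangle a$, and $a\wedge b=(a\otimes b-b\otimes a)/2$. Both $a\odot b$ and $a\wedge b$ have trace norm at most $|a||b|$. The symbol $\succeq$ denotes the order on self-adjoint operators. By the definition of $\lambda_k$, for every linear map $\R^k\ni a\mapsto\phi_a\in L_2(\nu)$ there is a unit vector $a$ such that
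\begin{equation}\label{eq:minmax}
\langle\phi_a,\bfH\phi_a\rangle\le\lambda_k\|\phi_a\|^2 .
\end{equation}
Since $G_n\succeq0$, the inequality $\hat\lambda_k(A,\eps)>\lambda_k$ implies that $A-\lambda_kG_n$ has at least $k$ eigenvalues greater than $\eps$.

The next observation goes back to Kahan \cite{Kah}.

\begin{lemma}\label{le:schur}
Let $S$ and $N$ be real $k\times k$ matrices, symmetric and antisymmetric respectively. If all eigenvalues of $S+N$ are real and at least $\lambda$, then $S\succeq(\lambda-\|N\|_{\HS})I$.
\end{lemma}

\begin{proof}
In a suitable orthonormal basis $S+N=\Lambda+R$, with $\Lambda\succeq\lambda I$ diagonal and $R$ strictly upper triangular. Then $S-\Lambda=(R+R^T)/2$ and $N=(R-R^T)/2$ have the same Hilbert--Schmidt norm.
\end{proof}

Let $\Gamma$ be a $d\times k$ matrix with independent standard Gaussian entries and let $C$ be a deterministic matrix with $d$ columns. Gordon's inequality \cite{Gor} and the Gaussian Poincar\'e inequality give, for the operator norm,
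\begin{equation}\label{eq:gordon}
\E\|C\Gamma\|\le\|C\|_{\HS}+\sqrt k\|C\|,\qquad\operatorname{Var}\|C\Gamma\|\le\|C\|^2 .
\end{equation}
Finally, for probability measures $P,P'$ and an event $U$, the relative entropy satisfies
\begin{equation}\label{eq:kl}
P'(U)\log(1/P(U))\le\operatorname{KL}(P'\,|\,P)+\log2 .
\end{equation}

\section{Conditioned Markov chains and dimension reduction}\label{sec:tools}

The first tool says that conditioning on an event of probability $e^{-L}$ changes the mean occupation measure by a slowly varying factor.

\begin{lemma}\label{le:weights}
Let $(X_i)_{i\ge0}$ be a stationary Markov chain with marginal law $\pi$, and let $\Omega_0$ be an event of probability $e^{-L}>0$. For every $n\ge1$ there is a bounded $u\ge0$ such that
\begin{equation}\label{eq:occ}
\E\Bigl(\frac1n\sum_{i=0}^{n-1}\varphi(X_i)\Bigm|\Omega_0\Bigr)=\int\varphi u^2\dd\pi
\end{equation}
for all bounded measurable $\varphi$, and
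\begin{equation}\label{eq:slow}
\E\bigl(u(X_1)-u(X_0)\bigr)^2\le\frac{4(L+1)}{n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=e^L\mathbf 1_{\Omega_0}$, $w_i(X_i)=\E(\zeta|X_i)$ and $W_i=\E(\zeta|X_i,X_{i+1})$, with versions taking values in $[0,e^L]$. The function $u=(n^{-1}\sum_{i<n}w_i)^{1/2}$ satisfies \eqref{eq:occ}.

Put $R_i=W_i/w_i(X_i)$ if $w_i(X_i)>0$, and $R_i=1$ otherwise. The Markov property gives $\E(R_i|X_0,\dots,X_i)=1$, whence $\E\prod_{i<n}R_i=1$. On $\Omega_0$ the variables $W_i$ and $w_i(X_i)$ are a.s.\ positive and have integrable logarithms. By Jensen's inequality,
\[
\sum_{i<n}\E\,W_i\log R_i=\E\Bigl(\log\prod_{i<n}R_i\Bigm|\Omega_0\Bigr)\le\log\E\Bigl(\prod_{i<n}R_i\Bigm|\Omega_0\Bigr)\le L .
\]
Since $a\log(a/b)\ge(\sqrt a-\sqrt b)^2+a-b$ and $\E W_i=\E w_i(X_i)=1$, we get
\[
\sum_{i<n}\E\bigl(\sqrt{W_i}-\sqrt{w_i(X_i)}\bigr)^2\le L .
\]
The sequence $X_n,\dots,X_0$ is also a Markov chain, so the same bound holds with $w_{i+1}(X_{i+1})$ in place of $w_i(X_i)$. Combining the two bounds and using stationarity, we obtain
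\[
\sum_{i<n}\E\bigl(\sqrt{w_i(X_0)}-\sqrt{w_{i+1}(X_1)}\bigr)^2\le4L .
\]
Now $\sqrt n\,u(X_0)$ and $\sqrt n\,u(X_1)$ are the Euclidean norms of the vectors
\[
(\sqrt{w_0},\dots,\sqrt{w_{n-2}},\sqrt{w_{n-1}})(X_0)\qquad\text{and}\qquad(\sqrt{w_1},\dots,\sqrt{w_{n-1}},\sqrt{w_0})(X_1).
\]
The last coordinate contributes at most $2$ to the expected squared distance between them, and the other coordinates at most $4L$. The triangle inequality yields \eqref{eq:slow}.
\end{proof}

The second tool passes from fixed trial functions to data-dependent ones, at a cost which does not involve the dimension. For a signed measure $\rho$ on $\calX^2$ and a bounded function $F$ with values in a Hilbert space, write
\[
\rho[F]=\int F(x)\odot F(y)\,\rho(\mathrm{d}x,\mathrm{d}y).
\]

\begin{prop}\label{prop:reduction}
Let $\rho$ be a random signed measure on $\calX^2$ of total variation at most $1$, and let $k\ge1$, $\eps>0$. Suppose that
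\[
\p\bigl(\rho[f]\succeq\tfrac{\eps}{16}I\bigr)\le\beta
\]
for every measurable $f\colon\calX\to\R^k$ with $|f|\le1$. Then for every measurable $F\colon\calX\to\calH$ with $|F|\le1$,
\[
\p\bigl(\rho[F]\text{ has at least $k$ eigenvalues greater than }\eps\bigr)\le e^{154k/\eps}\beta .
\]
If $k\eps>1$, this probability is zero.
\end{prop}

\begin{proof}
The trace norm of $\rho[F]$ is at most $1$. This gives the last assertion, so assume $k\eps\le1$. If $\Pi_d$ are finite rank projections increasing to the identity, then $\rho[\Pi_dF]\to\rho[F]$ in norm. By Fatou's lemma we may therefore assume that $\calH=\R^d$.

Let $\sigma^2=\eps/100$, so that $\sigma\sqrt k\le1/10$. Let $\Theta$ be a $d\times k$ matrix with i.i.d.\ $N(0,\sigma^2)$ entries, independent of $\rho$, and let $\tau$ be the radial projection of $\R^k$ onto the ball of radius $2$. We claim that for each fixed $\rho$ for which $M=\rho[F]$ has $k$ eigenvalues greater than $\eps$,
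\begin{equation}\label{eq:smallball}
\p_\Theta\bigl(\rho[\tau(\Theta^TF)]\succeq\tfrac\eps4I\bigr)\ge e^{-154k/\eps}.
\end{equation}
The proposition follows from \eqref{eq:smallball} and Fubini's theorem, by applying the hypothesis to $f=\tau(\Theta^TF)/2$ for each fixed $\Theta$.

To prove the claim we change the law of $\Theta$. Let the columns of the $d\times k$ matrix $V$ be orthonormal eigenvectors of $M$ with eigenvalues greater than $\eps$, and let $M_-\succeq0$ be the negative part of $M$. Then $M\succeq\eps VV^T-M_-$ and $M_-V=0$. With $\Gamma$ as in \eqref{eq:gordon}, put
\[
S=(I+kM_-)^{-1},\qquad\Theta'=V+\sigma S^{1/2}\Gamma .
\]
Since $S\preceq I$ and $-\log\det S\le k\tr M_-\le k$, the relative entropy of the law of $\Theta'$ with respect to that of $\Theta$ is
\begin{equation}\label{eq:klbound}
\frac{k}{2\sigma^2}+\frac k2(\tr S-d-\log\det S)\le\frac{50k}{\eps}+\frac{k^2}{2}\le\frac{50.5k}{\eps}.
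\end{equation}

We have $S^{1/2}V=V$, so $V^T\Theta'=I+\sigma V^T\Gamma$. Therefore
\[
\rho[\Theta'^TF]=\Theta'^TM\Theta'\succeq(\eps-R_1-R_2)I,\qquad R_1=2\eps\sigma\|V^T\Gamma\|,\quad R_2=\sigma^2\|(SM_-)^{1/2}\Gamma\|^2 .
\]
The matrix $SM_-$ has trace at most $1$ and norm at most $1/k$. Thus \eqref{eq:gordon} gives $\E R_1\le4\eps\sigma\sqrt k\le0.4\eps$ and $\E R_2\le(2^2+1)\sigma^2=5\sigma^2$.

Next we estimate the effect of $\tau$. Let $\alpha_x=(|\Theta'^TF(x)|-2)_+$. As $\tau$ preserves directions,
\[
R_3:=\bigl\|\rho[\Theta'^TF]-\rho[\tau(\Theta'^TF)]\bigr\|\le\int(2\alpha_x+2\alpha_y+\alpha_x\alpha_y)\dd|\rho| .
\]
Let $\gamma$ be a standard Gaussian vector in $\R^k$ and $\xi=|\gamma|-\E|\gamma|$, so that $\E\xi^2\le1$. Since $|V^TF(x)|\le1$ and $|S^{1/2}F(x)|\le1$, the variable $\alpha_x$ is stochastically dominated by
\[
(\sigma|\gamma|-1)_+\le(\sigma\xi-\tfrac12)_+\le\min(\sigma^2\xi^2/2,\ \sigma|\xi|).
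\]
Hence $\E\alpha_x\le\sigma^2/2$, $\E\alpha_x^2\le\sigma^2$ and $\E R_3\le3\sigma^2$.

Altogether $\E(R_1+R_2+R_3)\le0.48\eps$. By Markov's inequality, with probability at least $1/3$ the sum is at most $3\eps/4$, and then $\rho[\tau(\Theta'^TF)]\succeq\frac\eps4I$. By \eqref{eq:kl} and \eqref{eq:klbound}, minus the logarithm of the probability in \eqref{eq:smallball} is at most $3(50.5k/\eps+\log2)\le154k/\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:proof1}

Let first $\calH=\R^k$. We will show that the event $\Omega_0=\{A_n-\lambda_kG_n\succeq\eps I\}$ satisfies
\begin{equation}\label{eq:fixed}
\p(\Omega_0)\le\exp(1-n\eps^2/18),
\end{equation}
which implies part (i). Assume that $\p(\Omega_0)=e^{-L}>0$ and take $u$ from Lemma~\ref{le:weights}. By \eqref{eq:minmax} there is a deterministic unit vector $a$ such that, for $\psi=\psi_a$ and $\phi=u\psi$,
\begin{equation}\label{eq:choice}
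\langle\phi,\bfH\phi\rangle\le\lambda_k\|\phi\|^2 .
\end{equation}
We have $\psi^2\le p$, and \eqref{eq:occ} gives
\begin{equation}\label{eq:gram}
\E\bigl(\langle a,G_na\rangle\bigm|\Omega_0\bigr)=\int u^2\psi^2\dd\nu=\|\phi\|^2 .
\end{equation}

Put $\xi(x,y)=2h(x,y)\psi_x\psi_y/(p_x+p_y)\in[-1,1]$ and $\bar\xi(x)=\int\xi(x,y)Q(x,\mathrm{d}y)$. By Hoeffding's lemma, the martingale sum $\Sigma=\sum_{i<n}(\xi(X_i,Y_i)-\bar\xi(X_i))$ satisfies $\E e^{s\Sigma}\le e^{ns^2/2}$. Jensen's inequality gives $s\E(\Sigma|\Omega_0)\le L+ns^2/2$ for all $s>0$, so $\E(\Sigma|\Omega_0)\le\sqrt{2nL}$. Thus
\begin{equation}\label{eq:energy}
\E\bigl(\langle a,A_na\rangle\bigm|\Omega_0\bigr)\le\int\bar\xi u^2\dd\pi+\sqrt{2L/n}.
\end{equation}

It remains to compare the last integral with $\langle\phi,\bfH\phi\rangle$. Let $\theta=p_x/(p_x+p_y)$. By the symmetry of $m$ and $h$,
\[
\int\bar\xi u^2\dd\pi-\langle\phi,\bfH\phi\rangle=\int h(x,y)\psi_x\psi_y\bigl(\theta u_x^2+(1-\theta)u_y^2-u_xu_y\bigr)\dd m .
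\]
The bracket equals $(u_x-u_y)(\theta u_x-(1-\theta)u_y)$, and the second factor is at most $(\theta u_x^2+(1-\theta)u_y^2)^{1/2}$ in absolute value. The absolute value of the integrand is therefore at most
\[
\Bigl(\frac{p_xp_y}{p_x+p_y}\Bigr)^{1/2}|u_x-u_y|\,\bigl(p_xu_x^2+p_yu_y^2\bigr)^{1/2}.
\]
We have $p_xp_y/(p_x+p_y)\le\min(p_x,p_y)$ and $\int(p_xu_x^2+p_yu_y^2)\dd m=2$. The Schwarz inequality, \eqref{eq:dir} and \eqref{eq:slow} now give
\[
\int\bar\xi u^2\dd\pi\le\langle\phi,\bfH\phi\rangle+\sqrt{8(L+1)/n}.
\]
Together with \eqref{eq:choice}--\eqref{eq:energy} this shows that
\[
\eps\le\E\bigl(\langle a,(A_n-\lambda_kG_n)a\rangle\bigm|\Omega_0\bigr)\le\sqrt{18(L+1)/n},
\]
which is \eqref{eq:fixed}.

For part (ii), let $F=\Psi/\sqrt p$ and
\[
\rho=\frac1{2n}\sum_{i<n}\Bigl(h(X_i,Y_i)\frac{2\sqrt{p(X_i)p(Y_i)}}{p(X_i)+p(Y_i)}\,\delta_{(X_i,Y_i)}-\lambda_k\delta_{(X_i,X_i)}\Bigr).
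\]
This measure has total variation at most $1$, and $2\rho[F]=A_n-\lambda_kG_n$. If $f\colon\calX\to\R^k$ and $|f|\le1$, then \eqref{eq:fixed} for the trial functions $\sqrt p\,f$ gives
\[
\p\bigl(\rho[f]\succeq\tfrac{\eps}{32}I\bigr)\le\exp(1-n\eps^2/4608).
\]
Proposition~\ref{prop:reduction}, with $\eps/2$ in place of $\eps$, completes the proof. \qed

\section{Proof of Theorem \ref{thm:two}}\label{sec:proof2}

Let $F=\Psi/\sqrt p$ and define the signed kernel
\[
J(x,\mathrm{d}y)=h(x,y)\sqrt{p_y/p_x}\;Q(x,\mathrm{d}y).
\]
By \eqref{eq:dom} its density with respect to $Q$ is bounded by $1$ in absolute value. The gain over Theorem~\ref{thm:one} comes from the next lemma, in which the exponent is linear in $\eps$.

\begin{lemma}\label{le:fast}
Assume \eqref{eq:dom}. If $f\colon\calX\to\R^k$ is measurable and $|f|\le1$, then for $\eps>0$,
\[
\p\Bigl(\frac1n\sum_{i<n}\bigl(f\odot Jf-\lambda_kf\odot f\bigr)(X_i)\succeq\eps I\Bigr)\le\exp(1-n\eps/2).
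\]
\end{lemma}

\begin{proof}
Denote the event by $\Omega_0$, assume that $\p(\Omega_0)=e^{-L}>0$, and take $u$ from Lemma~\ref{le:weights}. Choose a unit vector $a$ such that \eqref{eq:choice} holds for $\phi=u\sqrt p\,v$, where $v=\langle a,f\rangle$. By \eqref{eq:occ}, the symmetry of $m$ and $h$, and \eqref{eq:dom},
\begin{align*}
\eps&\le\int u^2\,vJv\dd\pi-\lambda_k\|\phi\|^2\le\int u^2\,vJv\dd\pi-\langle\phi,\bfH\phi\rangle\\
&=\frac12\int h(x,y)\sqrt{p_xp_y}\,v_xv_y(u_x-u_y)^2\dd m\le\frac12\int\min(p_x,p_y)(u_x-u_y)^2\dd m .
\end{align*}
By \eqref{eq:dir} and \eqref{eq:slow} the right-hand side is at most $2(L+1)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Define
\[
\bar B_n=\frac1n\sum_{i<n}(F\odot JF)(X_i),\qquad N_n=\frac1n\sum_{i<n}(F\wedge JF)(X_i),\qquad\eta=4\sqrt{\frac{t+1}{n}} .
\]

\emph{Martingale estimates.} The operator $n(B_n-\bar B_n)$ is a sum of $n$ martingale differences of Hilbert--Schmidt norm at most $2$. To treat $N_n$, put
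\[
j(x,y)=\frac{h(x,y)\sqrt{p_xp_y}}{\min(p_x,p_y)}\,F(x)\wedge F(y),\qquad\bar\jmath=F\wedge JF .
\]
Then $\|j\|_{\HS}\le1$, $j(y,x)=-j(x,y)$ and $\E(j(X_0,X_1)|X_0)=\bar\jmath(X_0)$. The sum
\[
\Sigma^+=\sum_{i<n}\bigl(j(X_i,X_{i+1})-\bar\jmath(X_i)\bigr)
\]
is a martingale sum with differences bounded by $2$. By reversibility it has the same law as
\[
\Sigma^-=\sum_{i<n}\bigl(j(X_{i+1},X_i)-\bar\jmath(X_{i+1})\bigr).
\]
Moreover $\Sigma^++\Sigma^-=-2nN_n+\bar\jmath(X_0)-\bar\jmath(X_n)$. Applying \eqref{eq:pin} three times, we find that outside an event of probability $6e^{-2(t+1)}\le e^{-t}/2$,
\begin{equation}\label{eq:mart}
\|B_n-\bar B_n\|_{\HS}\le\eta,\qquad\|N_n\|_{\HS}\le\eta+1/n .
\end{equation}

\emph{Part (i).} Fix $k$, let $\eps=71\sqrt{(k+t)/n}$ and
\[
\rho=\frac1{2n}\sum_{i<n}\bigl(\delta_{X_i}\otimes J(X_i,\cdot)-\lambda_k\delta_{(X_i,X_i)}\bigr),
\]
so that $2\rho[F]=\bar B_n-\lambda_kG_n$. By Lemma~\ref{le:fast}, the hypothesis of Proposition~\ref{prop:reduction} holds with $\beta=\exp(1-n\eps/16)$. Consider the event that $\bar B_n-\lambda_kG_n$ has $k$ eigenvalues greater than $2\eps$. It is empty if $\eps>1$, and otherwise its probability is at most
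\[
\exp\Bigl(\frac{155k}{\eps}-\frac{n\eps}{16}\Bigr)\le\exp\Bigl(-\frac{n\eps}{32}\Bigr)\le\exp\Bigl(-\frac{n\eps^2}{32}\Bigr)\le e^{-150(k+t)}.
\]
The sum of these bounds over $k$ is less than $e^{-t}/2$. Hence, with probability at least $1-e^{-t}$, none of these events occurs and \eqref{eq:mart} holds. As $2\eps+\eta<\eps_k$, Weyl's inequality shows that $B_n-\lambda_kG_n$ then has fewer than $k$ eigenvalues greater than $\eps_k$. Thus $\hat\lambda_k\le\lambda_k$ for all $k$.

\emph{Part (ii).} We work on the same event and may assume that $g=g_n(E)>0$. Let $G,\bar B,N$ be the compressions of $G_n,\bar B_n,N_n$ to $E$. The map $a\mapsto\psi_a$ is injective on $E$, so there is a linear map $T\colon E\to E$, with eigenvalues $\lambda_1,\dots,\lambda_k$, such that $\bfH\psi_a=\psi_{Ta}$. Dividing by $\sqrt p$ gives $J\langle a,F\rangle=\langle Ta,F\rangle$ $\pi$-a.e., and hence $\bar B+N=GT$ almost surely. Consequently
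\[
G^{-1/2}\bar BG^{-1/2}+G^{-1/2}NG^{-1/2}=G^{1/2}TG^{-1/2}
\]
has eigenvalues $\lambda_1,\dots,\lambda_k$. Lemma~\ref{le:schur} yields $\bar B\succeq(\lambda_k-\|N_n\|_{\HS}/g)G$. Let $s=\lambda_k-2\eps_k/g$. For every unit vector $a\in E$, by \eqref{eq:mart},
\[
\langle a,(B_n-sG_n)a\rangle\ge\bigl(2\eps_k-\|N_n\|_{\HS}\bigr)\frac{\langle a,Ga\rangle}{g}-\eta\ge2\eps_k-2\eta-\frac1n>\eps_k .
\]
So $B_n-sG_n$ has $k$ eigenvalues greater than $\eps_k$. This gives $\hat\lambda_k\ge s$ if $s\ge-1$, and for $s<-1$ that inequality is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:proof3}

Replace $H$ and $\psi$ by
\[
\begin{pmatrix}\operatorname{Re}H&-\operatorname{Im}H\\ \operatorname{Im}H&\operatorname{Re}H\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\operatorname{Re}\psi\\ \operatorname{Im}\psi\end{pmatrix}.
\]
This preserves the smallest eigenvalue and the Rayleigh quotient. We may thus work on $\calX=\{0,1\}^{d+1}$, with real terms $H_j$ acting on $\ell+1$ bits each and with an integer-valued $\psi$ satisfying $|\psi|\le2^S$. Adding zero terms, we also assume that $M$ is a power of two.

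Let $Q$ choose $j\le M$ uniformly and replace the bits on which $H_j$ acts by fair random bits. Then $Q$ is symmetric and $|H(x,y)|\le RQ(x,y)$ for $R=2^{\ell+1}M$. So $\bfH=-H/R$ is of the form considered in Section~\ref{sec:main}, and $h=-H/(RQ)$ is computable in polynomial time. Put $\alpha=-a/R$ and $\delta=\min(1,(b-a)/R)$, and choose a polynomially bounded $n$ such that
\[
2^{d+1}4^S\exp(1-n\delta^2/1152)\le\delta/16 .
\]

The proof sent to the verifier consists of a circuit for $\psi$, of size at most $S$, and a point $x$ with $\psi(x)\ne0$. The verifier checks these two conditions and performs $r=\lceil128/\delta^2\rceil$ independent runs of length $n$ of the Metropolis chain with $p=\psi^2$, all started at $x$. It accepts if the average of the $r$ values of $A_n$ is at least $\alpha-\delta/2$.

In the Yes case $\E_\pi A_n=\langle\psi,\bfH\psi\rangle/\|\psi\|^2\ge\alpha$. Hence there is an $x$ with $\psi(x)\neq0$ and $\E_xA_n\ge\alpha$.

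In the No case $\lambda_1\le\alpha-\delta$. For every admissible pair $(\psi,x)$ we have $\delta_x\le D\pi$ with $D=2^{d+1}4^S$. As $|A_n|\le1$, inequality \eqref{eq:vmc} with $\eps=\delta/8$ gives
\[
\E_xA_n\le\lambda_1+\delta/8+2\cdot\delta/16\le\alpha-3\delta/4 .
\]

By Hoeffding's inequality, the verifier errs in either case with probability at most $\exp(-r\delta^2/32)\le e^{-4}$. The proposals can be simulated exactly with fair coins. Rounding the acceptance probabilities to dyadic rationals, within $1/(100nr)$ and keeping the value $0$, adds at most $1/100$ to the error. All remaining operations are exact computations with rationals of polynomial length. \qed

\section{Discussion of optimality. Counterexamples}\label{sec:opt}

The order $n\eps^2$ of the exponent in \eqref{eq:vmc} cannot be improved, even for independent samples. Let $\nu$ be uniform on $\{-1,1\}$, $Q(x,\cdot)=\nu$, $\psi=p=1$ and $h(x,y)=(1+xy)/2$. Then $\lambda_1=1/2$, while $A_n=B_n=\frac12+\frac1{2n}\sum_{i<n}X_iX_{i+1}$ and the products $X_iX_{i+1}$ are independent symmetric signs. The same example shows that the order $n^{-1/2}$ of the penalty in Theorem~\ref{thm:two} is necessary.

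The chain has to be able to move along the kernel. Consider the matrix
\[
T=\frac1{10}\begin{pmatrix}-4/5&1\\1&-6/5\end{pmatrix},
\]
with rows indexed by $s=1,-1$. Its row sums are $s/50$ and its largest eigenvalue is $(\sqrt{26/25}-1)/10<1/500$. Take $\psi=1$ and a stationary chain on $\{-1,1\}$ which changes state with probability $o(1/n)$ per step. With probability close to $1/2$, the average of $T\psi/\psi$ along the run equals $1/50$, ten times the bound on the largest eigenvalue.

The same matrix shows that a run of length proportional to $\log D$ can be misleading. Let $\calX=\{-n,\dots,n\}\times\{-1,1\}$, $p(j,s)=3^j$ and $\psi=\sqrt p$, and let $\bfH$ act as $T$ on each level $j$. From $(j,s)$, propose each of $(j,1)$, $(j,-1)$, $(j+1,1)$ with probability $1/5$. If $s=1$, also propose each of $(j-1,1)$, $(j-1,-1)$ with probability $1/5$. The remaining mass, including that of proposals outside $\calX$, is placed at $(j,s)$. This $Q$ is symmetric and dominates $\bfH$, and \eqref{eq:dom} holds. Start at $(0,1)$, so that $D\le3^{n+1}$. During the first $n$ steps the sign is a two-state Markov chain, which leaves $1$ with probability $4/15$ and leaves $-1$ with probability $6/15$. Its stationary mean is $1/5$. Therefore $A_n=B_n\to1/250$ in probability as $n\to\infty$, although $\lambda_1<1/500$.

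Some quantity such as $g_n(E)$ must appear in a two-sided bound. If $\calX$ consists of two parts of equal $\pi$-measure between which $Q$ does not move, then a run started in the first part carries no information on $h$ in the second. For a similar reason the factor $Z$ in example (a) cannot be removed: a remote mode of $p$ changes $Z$, and hence the eigenvalues of $\bfK$, with almost no effect on the run.

We do not know whether the dependence on $k$ in Theorem~\ref{thm:two} is needed. We also do not know whether the order $(k/n)^{1/3}$ of the penalty required in Theorem~\ref{thm:one}(ii) can be lowered without \eqref{eq:dom}.

\end{document}
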